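\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pto}{\to_*}
\newcommand{\jeq}{\equiv}
\newcommand{\linv}{\backslash}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
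\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{\cref{thm:retract}}
\newtheorem*{introB}{\cref{cor:all-products}}
\newtheorem*{introC}{\cref{thm:finite-n}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\crefname{thm}{Theorem}{Theorems}
\crefname{prop}{Proposition}{Propositions}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{ex}{Example}{Examples}

\begin{document}

\title{Symmetric H-spaces and retracts of iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of James, a connected space is a retract of a loop space exactly when it is an H-space.
  We prove the corresponding theorem for infinite loop spaces:
  a connected space is a retract of an infinite loop space exactly when, for each prime $p$, it has a unital $p$-ary product which is coherently invariant under cyclic permutation.
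  No associativity is assumed.
  In particular, every connected $2$-local H-space whose multiplication is defined on unordered pairs is a retract of an infinite loop space.
  The result holds in any $\infty$-topos.
  It rests on a coherence theorem in homotopy type theory, which produces fully symmetric products of all arities from cyclic products of prime arity.

  We also show that these are the only two cases in which operations of bounded arity suffice.
  For $2 \leq n < \infty$ and any $b$, there is a $2$-local space $A$ which is a retract of the $b$-th stage of the standard filtration of $\Omega^n \Sigma^n A$, but is not a retract of any $n$-fold loop space.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

This paper asks how much of the structure of an iterated loop space is forced by a small amount of data.
Buchholtz, Christensen, Flaten and Rijke \cite{BCFR} obtain an infinite delooping from a single condition, called centrality.
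That condition is a strong form of rigidity, and classically it holds only for certain products of Eilenberg--Mac~Lane spaces.
We look for criteria which every infinite loop space satisfies.

The model is a theorem of James~\cite{James}: a connected space is a retract of a loop space if and only if it is an H-space.
So one binary operation, with no associativity, gives everything that a retract of a loop space inherits.
For infinite loop spaces, the obvious necessary condition is the existence of a product which is invariant under permutations up to coherent homotopy.
We show that this condition is sufficient, even if it is imposed only for cyclic groups of prime order.
Write $QA = \colim_j \Omega^j \Sigma^j A$, and write $A^p_{hC_p}$ for the homotopy orbits of the cyclic group $C_p$ on $A^p$.

\begin{introA}
  For a pointed, connected object $A$ of an $\infty$-topos, the following are equivalent:
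  \begin{enumerate}
  \item for each prime $p$, there is a map $A^p_{hC_p} \to A$ which restricts to an equivalence on one factor;
  \item $A$ has a $\Sigma_n$-invariant product for every $n$;
  \item the unit $A \to QA$ has a pointed retraction;
  \item $A$ is a pointed retract of an infinite loop object.
  \end{enumerate}
\end{introA}

If $A$ is $p$-local, then condition (1) is needed only at the prime $p$ (\cref{cor:p-local}).
For $p = 2$, it says that $A$ is a \emph{symmetric H-space} in the sense of \cite[Remark~2.32]{BCFR}, so that its multiplication is defined on unordered pairs.
Thus every connected $2$-local symmetric H-space is a retract of an infinite loop space.
For instance, each of its homotopy groups is a direct summand of the corresponding stable homotopy group.

The main step is the implication from (1) to (2), which we prove in homotopy type theory.
A \emph{product} on a finite type $S$ is a pointed map $A^S \pto A$ which is the identity on each axis.

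\begin{introB}
  Let $A$ be a pointed, connected type with a $C_p$-invariant product for every prime $p$.
  Then $A$ has a product on $S$ for every finite type $S$, with no enumeration of $S$ being given.
\end{introB}

Composing cyclic products gives products which are invariant under $p$-groups.
In cohomology, one would now pass from the Sylow subgroups to the whole group by a transfer.
Here the values lie in a non-associative H-space, and forming a transfer already requires the products that we are trying to construct.
We get around this by \emph{iterating means}.
Finitely many averaging operations, which a group permutes among themselves, define a self-map of a power of $A$.
The telescope of that map is $A$ again, and the map into the telescope is an invariant average (\cref{prop:mean}).

It is natural to expect an analogous theorem for $n$-fold loop spaces, since their homology operations are also generated in prime arity.
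This turns out to be false.
Let $C^n_b(A)$ be the space of configurations of at most $b$ points in $\Rb^n$ with labels in $A$.
For connected $A$, these spaces filter $\Omega^n \Sigma^n A$, starting from $C^n_1(A) \simeq A$.
A retraction from $C^n_b(A)$ to $A$ implies that there is one from $\Omega^n \Sigma^n A$ when $n = 1$ and $b = 2$, by James' theorem.
The same holds for $p$-local $A$ when $n = \infty$ and $b = p$, by our first result.
In between, no bound works.

\begin{introC}
  Let $2 \leq n < \infty$ and $b \geq 2$.
  There is a simply connected $2$-local space $A$ such that $A \to C^n_b(A)$ has a homotopy retraction, but $A$ is not a homotopy retract of any $n$-fold loop space.
\end{introC}

The proof uses Lannes' theory to turn a hypothetical retraction into a map of representations of an elementary abelian $2$-group.
We then show that the Lie representation admits no such map.

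Our results concern retracts, and we do not claim that the products in \cref{thm:retract} come from a delooping of $A$ itself.
Nor do we address the question of \cite{BCFR} whether central types are products of Eilenberg--Mac~Lane spaces.
We do answer a smaller question from that paper: the multiplication of a unique H-space need not extend to \emph{genuine} unordered pairs (\cref{ex:genuine}).

\subsection*{Relation to other work}

An infinite loop space has transfers for all finite coverings~\cite{KP}, and a space with such transfers is a retract of $QA$.
Kraines and Lada~\cite{KL} showed that a system of transfers need not come from an infinite loop structure.
These results start from operations of every arity, subject to compatibility laws, while \cref{thm:retract} starts from one operation for each prime and no laws relating them.
In homotopy type theory, Wärn~\cite{Warn} has constructed deloopings under a weaker rigidity hypothesis than centrality.

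The iteration in \cref{prop:mean} imitates the arithmetic--geometric mean, and the use of Sylow subgroups imitates the usual transfer argument in group cohomology.
Means on spaces were related to H-spaces by Eckmann, Ganea and Hilton~\cite{EGH}.
For general algebraic structures, cyclic operations do not give symmetric ones~\cite{CK}, so connectivity is doing real work in \cref{cor:all-products}.
\Cref{lem:extension} is a non-linear form of Dold's splitting argument~\cite{Dold}.

Williams~\cite{Williams} gave a homotopy commutative H-space which is not a retract of a double loop space.
\Cref{thm:finite-n} gives $2$-local examples, for every finite $n \geq 2$ and with operations of arbitrarily large arity.
The idea of studying natural self-maps of a loop suspension through the Lie representation is due to Selick and Wu~\cite{SW}.
The modular structure of that representation is studied in \cite{BDEM,CHN}, and the fixed points in \cref{lem:fixed} are a special case of those found by Arone and Brantner~\cite{AB}.

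\subsection*{Outline}

\Cref{sec:products} takes place in homotopy type theory.
It introduces invariant products and proves the coherence theorem.
In \cref{sec:infinite}, we make the products of different arities compatible, still in type theory, and then deduce \cref{thm:retract} using the group completion theorem.
\Cref{sec:finite} takes place in classical homotopy theory and is independent of the earlier sections.
It proves \cref{thm:finite-n}.

\subsection*{Notation and conventions}

Our type-theoretic notation is that of \cite{HoTTBook,BCFR}, and we use the interpretation of homotopy type theory in $\infty$-topoi~\cite{Shulman}.
None of the arguments have been formalized.

In a connected H-space, left multiplication by $a$ is an equivalence, and we write $a \linv -$ for its inverse.
We write $\Fin(n)$ for the standard $n$-element set and $B\Sigma_n$ for the type of $n$-element types.
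Finite types have decidable equality.
Finite groups are given with an enumeration, so that subgroups with a decidable property can be chosen by search.
A finite $G$-set $N$ is identified with the corresponding family of finite types $N(t)$, for $t : BG$.

\section{Invariant products}\label{sec:products}

In \cref{ss:products}, we define invariant products and construct them for $p$-groups.
In \cref{ss:means}, we show how to combine a finite family of averaging operations into a single one.
This is used in \cref{ss:sylow} to pass from Sylow subgroups to arbitrary finite groups.
Throughout the section, $A$ is a pointed, connected type.

\subsection{Products on finite types}\label{ss:products}

For a finite type $S$, we write $\Delta : A \pto A^S$ for the diagonal.
For $s : S$, the \textbf{axis} $\iota_s : A \pto A^S$ puts its argument in coordinate $s$ and the base point elsewhere.

\begin{defn}
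  The type of \textbf{products on $S$} is
  \[ \Prod(S) :\jeq \sum_{m : A^S \pto A} \ \prod_{s : S} \, (m \circ \iota_s =_* \id_A). \]
  A \textbf{$G$-invariant product} on a finite $G$-set $N$ is an element of $\prod_{t : BG} \Prod(N(t))$.
  If $G$ is $C_p$ or $\Sigma_n$ and no $G$-set is named, we mean the standard action on $p$ or $n$ letters.
\end{defn}

A product on $\Fin(2)$ is an H-space structure, and a $\Sigma_2$-invariant product is a symmetric H-space structure.
Note that a $\Sigma_n$-invariant product is an element of $\prod_{S : B\Sigma_n} \Prod(S)$.

The unit laws can always be arranged afterwards.

\begin{lem}\label{lem:normalize}
  Let $S$ be the standard $C_p$-set, and suppose given maps $m_t : A^{S(t)} \to A$ for $t : BC_p$.
  If $m_t \circ \iota_s$ is an equivalence for one pair $(t,s)$, then $A$ is an H-space and has a $C_p$-invariant product.
\end{lem}

\begin{proof}
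  The type of pairs $(t,s)$ is connected, so each $m_t \circ \iota_s$ is an equivalence.
  Restricting $m_\pt$ to two coordinates gives a binary operation $\mu$ such that $\mu(-,\pt)$ and $\mu(\pt,-)$ are equivalences.
  By connectivity, every $\mu(a',-)$ is an equivalence.
  Given $a$, let $a'$ be the solution of $\mu(a',\pt) = a$.
  Then $\mu(a',-)$ is a pointed equivalence $(A,\pt) \simeq_* (A,a)$, so $A$ is an H-space by \cite[Lemma~2.4]{BCFR}.

  Replacing $m_t(x)$ by $m_t(\pt) \linv m_t(x)$ makes each $m_t$ pointed.
  We then precompose coordinate $s$ with the inverse of the pointed equivalence $m_t \circ \iota_s$.
\end{proof}

Products can be composed.
Given a product on $K$ and a product on $N_k$ for each $k : K$, the composite
\[ A^{\sum_k N_k} \simeq \prod_{k : K} A^{N_k} \longrightarrow A^K \longrightarrow A \]
is a product on $\sum_k N_k$.
In particular, an H-space has a product on each $\Fin(n)$.

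\begin{lem}\label{lem:p-groups}
  Suppose that $A$ has a $C_p$-invariant product, and let $P$ be a finite $p$-group.
  Then every finite $P$-set $N$ has a $P$-invariant product.
\end{lem}

\begin{proof}
  We induct on the order of $P$.
  The set of orbits of $N$ can be enumerated, so by composing products we may assume that $N$ is $P/H$.
  If $H = P$, there is nothing to prove.
  Otherwise, choose a normal subgroup $P'$ of index $p$ containing $H$, and an isomorphism $P/P' \simeq C_p$.
  Let $K :\jeq P/P'$.
  Each $K(t)$ is a $C_p$-torsor, and so carries a product.
  Since $\sum_t K(t) \simeq BP'$, the fibres of the maps $N(t) \to K(t)$ form a $P'$-set, and they carry products by induction.
  Composing gives a product on $N(t)$ for each $t$.
\end{proof}

\subsection{Iterating means}\label{ss:means}

For the rest of the section, we assume that $A$ is an H-space.
Then composition in $\Omega A$ is commutative up to homotopy.
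An integer $d$ is \textbf{invertible on $A$} if the $d$-th power map of $\Omega A$ is an equivalence, and $A$ is \textbf{$p$-local} if every prime other than $p$ is invertible on $A$.

\begin{defn}
  Let $S$ be a finite type and let $w : S \to \Zb$.
  A map $m : A^S \pto A$ has \textbf{weight $w$} if, for each $s$, the map $\Omega(m \circ \iota_s)$ is merely homotopic to the $w(s)$-th power map.
  A \textbf{mean on $S$} is a map $\mu : A^S \pto A$ with a pointed homotopy $\mu \circ \Delta =_* \id_A$.
\end{defn}

Using multiplication and division, we can define for each integer $d$ a pointed self-map of $A$ which induces the $d$-th power map on $\Omega A$.
Precomposing with these turns a product on $S$ into a map of any prescribed weight.

Suppose that $m$ has weight $w$.
Since $\Omega m$ preserves composition of loops, once $S$ is enumerated it is merely homotopic to the map sending $(\ell_s)_s$ to the composite of the loops $\ell_s^{w(s)}$.
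So the weight determines $\Omega m$ up to mere homotopy, and $\Omega(m \circ \Delta)$ is merely the power map with exponent $|w| :\jeq \sum_s w(s)$.

The point of the next result is that it makes no choice of an element of $S$.

\begin{prop}\label{prop:mean}
  Let $S$ be a merely inhabited finite type, and let $w : S \to \Zb$ be such that $|w|$ is invertible on $A$.
  Given a map $\mu_s : A^S \pto A$ of weight $w$ for each $s : S$, we can construct a mean on $S$.
\end{prop}

\begin{proof}
  Define $\Phi : A^S \pto A^S$ by $\Phi(x)_s :\jeq \mu_s(x)$.
  Let $C$ be the colimit of the sequence
  \[ A^S \xrightarrow{\ \Phi\ } A^S \xrightarrow{\ \Phi\ } A^S \longrightarrow \cdots, \]
  and let $j : A^S \pto C$ be the inclusion of the first term.
  We claim that $j \circ \Delta : A \pto C$ is an equivalence.
  Granting this, $(j \circ \Delta)^{-1} \circ j$ is a mean.

  The claim is a proposition, so in proving it we may enumerate $S$ and choose the homotopies discussed above.
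  Then all the maps $\Omega \mu_s$ are homotopic to a single map $\rho : (\Omega A)^S \to \Omega A$.
  Thus $\Omega \Phi = \Omega\Delta \circ \rho$, and $\rho \circ \Omega \Delta$ is an equivalence because $|w|$ is invertible.

  Loop spaces commute with sequential colimits~\cite{SvDR}, so $\Omega C$ is the colimit of the iterates of $\Omega\Delta \circ \rho$ on $(\Omega A)^S$.
  This sequence interleaves with the iterates of the equivalence $\rho \circ \Omega\Delta$ on $\Omega A$.
  It follows that $\Omega(j \circ \Delta)$ is an equivalence.
  Since $A$ and $C$ are connected, $j \circ \Delta$ is an equivalence as well.
\end{proof}

\subsection{A Sylow theorem for products}\label{ss:sylow}

\begin{thm}\label{thm:sylow}
  Let $A$ be a connected H-space and let $G$ be a finite group.
  Suppose that, for each prime $p$ dividing the order of $G$, either $A$ has a $C_p$-invariant product or $p$ is invertible on $A$.
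  Then every finite $G$-set has a $G$-invariant product.
\end{thm}

\begin{proof}
  We may assume that $G$ is non-trivial.
  For each prime $p$ dividing its order, let $P_p$ be a Sylow $p$-subgroup in the first case and the trivial subgroup in the second.
  Put
  \[ S :\jeq \coprod_p G/P_p . \]
  The greatest common divisor $d$ of the indices $[G : P_p]$ is a product of primes which are invertible on $A$.
  Choose integers $w_p$ with $\sum_p w_p [G : P_p] = d$.
  These define, for each $t : BG$, a function $w : S(t) \to \Zb$ with $|w| = d$.

  We have $\sum_{t : BG} S(t) \simeq \coprod_p BP_p$.
  So \cref{lem:p-groups} gives, for every finite $G$-set $N$, an element of
  \begin{equation}\label{eq:local}
    \prod_{t : BG} \ \prod_{s : S(t)} \Prod(N(t)).
  \end{equation}
  We use this twice.
  First take $N$ to be $S$.
  For each $t$ and each $s : S(t)$, we get a product on $S(t)$, and hence a map $A^{S(t)} \pto A$ of weight $w$.
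  By \cref{prop:mean}, we obtain a mean $\mu_t$ on $S(t)$ for each $t$.

  Now let $N$ be arbitrary, and let $m_{t,s}$ be the products given by \eqref{eq:local}.
  Define
  \[ m_t(x) :\jeq \mu_t\big( s \mapsto m_{t,s}(x) \big). \]
  On each axis, every $m_{t,s}$ is the identity, so $m_t$ restricts to $\mu_t \circ \Delta =_* \id_A$.
  Therefore $m_t$ is a product on $N(t)$.
\end{proof}

Applying the theorem to the symmetric groups gives:

\begin{cor}\label{cor:all-products}
  Let $A$ be a pointed, connected type with a $C_p$-invariant product for every prime $p$.
  Then $A$ has a product on $S$ for every finite type $S$, with no enumeration of $S$ being given.
  If $A$ is $p$-local, then a $C_p$-invariant product for that one prime suffices. \qed
\end{cor}

\section{Retracts of infinite loop spaces}\label{sec:infinite}

The products in \cref{cor:all-products} satisfy no compatibility between different arities.
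In \cref{ss:compatible}, we correct them so that inserting a base point does not change the value.
We prove the main theorem in \cref{ss:retract} and give some consequences.

\subsection{Compatible products}\label{ss:compatible}

For a pointed type $A$, let
\[ D_n A :\jeq \sum_{S : B\Sigma_n} A^S \]
be the type of unordered $n$-tuples.
The map $i : D_n A \to D_{n+1} A$ adds a new element to $S$ and labels it by the base point.
We write $D_\infty A$ for the colimit of these maps, and identify $D_1 A$ with $A$.

\begin{lem}\label{lem:extension}
  Suppose that $A$ is connected and has a product $m_S$ on every finite type $S$.
  For all $k, r \geq 0$, every map $g : D_k A \to A$ extends along $i^r : D_k A \to D_{k+r} A$.
\end{lem}

\begin{proof}
  We induct on $k$, for all $r$ at once.
  The type $D_0 A$ is contractible, so when $k = 0$ we can use a constant map.

  Let $k > 0$.
  By induction, there is a map $f : D_{k+r} A \to A$ with $f \circ i^{r+1} = g \circ i$.
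  Define $h : D_k A \to A$ by
  \[ h(z) :\jeq f(i^r z) \linv g(z). \]
  Then $h \circ i$ is constant at the base point.
  For a finite type $S$, let $\binom{S}{k}$ be the finite type of its decidable subsets with $k$ elements.
  Define $h' : D_{k+r} A \to A$ by
  \[ h'(S,x) :\jeq m_{\binom{S}{k}} \big( T \mapsto h(T, x|_T) \big). \]

  We claim that $h' \circ i^r = h$.
  Given $z \jeq (S,x) : D_k A$, the tuple $i^r z$ is indexed by $S + \Fin(r)$.
  A $k$-element subset $T$ other than $S$ meets $\Fin(r)$.
  Removing the least element of that intersection expresses the restricted tuple as a value of $i$, so $h$ sends it to $\pt$.
  The tuple to which the product is applied is therefore $h(z)$ in the coordinate $S$ and $\pt$ in all the others.
  The claim follows from the unit law.

  The pointwise product $f \cdot h'$ now restricts to $z \mapsto f(i^r z) \cdot h(z)$, which equals $g$.
\end{proof}

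Starting with the identity map of $D_1 A$ and extending one step at a time, we obtain:

\begin{prop}\label{prop:D-infinity}
  If $A$ is connected and has a product on every finite type, then the inclusion $A \to D_\infty A$ has a retraction. \qed
\end{prop}

\subsection{The retraction theorem}\label{ss:retract}

We now interpret these results in an $\infty$-topos.
There $D_n A$ is the homotopy orbit object $A^n_{h\Sigma_n}$, and a family of maps as in \cref{lem:normalize} is a map $A^p_{hC_p} \to A$.
The one further ingredient is the following form of the Barratt--Priddy--Quillen theorem.
We write $Q_0\Sb^0$ for the base point component of $Q\Sb^0$, regarded as a constant object.

\begin{lem}\label{lem:BPQ}
  Let $A$ be a pointed, connected object of an $\infty$-topos.
  There is a map $\gamma : D_\infty A \to QA \times Q_0\Sb^0$ which restricts to $(\eta, \pt)$ on $A$, where $\eta$ is the unit, and such that $\Sigma \gamma$ is an equivalence.
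\end{lem}

\begin{proof}
  First let $A$ be a space.
  The group completion of the free $E_\infty$-monoid $\coprod_n D_n A$ is $Q(A_+) \simeq QA \times Q\Sb^0$.
  Translating $D_n A$ by $-n$ times the base point gives a map $\gamma$ from the telescope to the zero component.
  It is natural in the pointed space $A$ and has the stated restriction.
  By the group completion theorem~\cite{MS}, $\gamma$ is a homology equivalence.
  Its suspension is then a homology equivalence of simply connected spaces, and so is an equivalence.

  In general, write the $\infty$-topos as a left exact localization $L$ of a presheaf $\infty$-topos.
  Let $A'$ be the presheaf of base point components of $A$.
  Since $L$ preserves connected covers, $LA' \simeq A$.
  Naturality gives the required map for $A'$.
  The functors $D_\infty$, $Q$ and $\Sigma$ are built from colimits and finite limits, so they commute with $L$.
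\end{proof}

\begin{thm}\label{thm:retract}
  For a pointed, connected object $A$ of an $\infty$-topos, the following are equivalent:
  \begin{enumerate}
  \item for each prime $p$, there is a map $A^p_{hC_p} \to A$ which restricts to an equivalence on one factor;
  \item $A$ has a $\Sigma_n$-invariant product for every $n$;
  \item the unit $\eta : A \to QA$ has a pointed retraction;
  \item $A$ is a pointed retract of an infinite loop object.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) $\implies$ (2): Combine \cref{lem:normalize,cor:all-products}.

  (2) $\implies$ (3):
  Let $f : D_\infty A \to A$ be the retraction from \cref{prop:D-infinity}.
  We point $D_\infty A$ through its subobject $D_1 A$, which makes $f$ and $\gamma$ pointed.
  By \cref{lem:BPQ}, the composite
  \[ \Sigma QA \longrightarrow \Sigma (QA \times Q_0\Sb^0) \xrightarrow{(\Sigma\gamma)^{-1}} \Sigma D_\infty A \xrightarrow{\ \Sigma f\ } \Sigma A \]
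  is a pointed retraction of $\Sigma \eta$.
  Its adjoint is a map $QA \to \Omega \Sigma A$ extending the unit $A \to \Omega \Sigma A$.
  As $A$ is a connected H-space, the latter has a pointed retraction, by James' theorem in the form \cite[Proposition~2.19]{BCFR}.
  Composing gives a retraction of $\eta$.

  (3) $\implies$ (4): The object $QA$ is an infinite loop object.

  (4) $\implies$ (1):
  If $A$ is a pointed retract of $Z = \Omega^\infty E$, then the sum in $E$ gives the middle map in
  $A^p_{hC_p} \to Z^p_{hC_p} \to Z \to A$.
  The composite is the identity on each factor.
\end{proof}

The last sentence of \cref{cor:all-products} gives the local version.

\begin{cor}\label{cor:p-local}
  A connected $p$-local H-space $A$ is a retract of $QA$ if and only if it has a $C_p$-invariant product.
  In particular, every connected $2$-local symmetric H-space is a retract of an infinite loop object. \qed
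\end{cor}

For a $k$-connected H-space, the suspension map on homotopy groups is an isomorphism one degree beyond the range given by the Freudenthal theorem~\cite[Corollary~2.20]{BCFR}.
Symmetry gives a conclusion in all degrees.

\begin{cor}
  Let $A$ be a connected space with a $C_p$-invariant product.
  For every $i$, the stabilization map $\pi_i(A)_{(p)} \to \pi_i^s(A)_{(p)}$ is split injective.
\end{cor}

\begin{proof}
  The space $A$ is an H-space, so it has a localization $A_{(p)}$.
  The map $A^p_{hC_p} \to (A_{(p)})^p_{hC_p}$ is a $\Zb_{(p)}$-homology equivalence, so the product extends to $A_{(p)}$.
  Now apply \cref{lem:normalize,cor:p-local}.
\end{proof}

It matters that our unordered tuples are homotopy orbits.
Remark~3.11 of \cite{BCFR} asks whether the multiplication of a type with a unique H-space structure extends to the type of genuine unordered pairs.
In spaces, this type is the symmetric square $\SP^2 A$, and the answer is no.

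\begin{ex}\label{ex:genuine}
  Let $A$ be the $4$-truncation of $\Sb^3$.
  It has a unique H-space structure by \cite[Proposition~2.30]{BCFR}.
  If the multiplication extended to $\SP^2 A$, then $\Sb^3 \to A$ would extend over $\SP^2 \Sb^3$.
  The inclusion of $\Sb^3$ in $\SP^2 \Sb^3$ factors through $\Sigma \SP^2 \Sb^2 = \Sigma \mathbb{C}P^2$, so it kills $\pi_4(\Sb^3)$.
  But $\pi_4(\Sb^3) \simeq \pi_4(A)$ is non-zero.
\end{ex}

\section{Retracts of \texorpdfstring{$n$}{n}-fold loop spaces}\label{sec:finite}

In \cref{ss:free}, we construct the space which will serve as our example.
\Cref{ss:Lie} contains the two facts that we need about the Lie representation.
In \cref{ss:lannes}, we associate endomorphisms of this representation to self-maps of a certain $n$-fold loop space, and in \cref{ss:proof} we show that those endomorphisms cannot factor through the example.

We fix $2 \leq n < \infty$ and $b \geq 2$, and put $m = n - 1$.
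We also fix a power of two $N > b$ with $N \geq 8$, and put $k = Nn$.
Homology and cohomology have coefficients in $\Fb = \Fb_2$, and all modules are finite-dimensional over $\Fb$.

\subsection{Freely adding operations of bounded arity}\label{ss:free}

For a finite set $I$, let $\Conf(I)$ be the space of injections $I \to \Rb^n$.
It is $\Sigma_I$-equivalent to a finite free complex of dimension $(|I|-1)m$~\cite{BZ}.
For a pointed CW complex $X$, let
\[ C^n(X) = \Big( \coprod_j \Conf(j) \times_{\Sigma_j} X^j \Big) \Big/ \sim , \]
where points labelled by the base point may be deleted, and let $C^n_b(X)$ be the image of the terms with $j \leq b$.
If $X$ is connected, then $C^n(X) \simeq \Omega^n \Sigma^n X$~\cite{May,Segal}.

Consider rooted trees whose set of leaves is $I$, and in which the set $\inp(v)$ of inputs of each vertex $v$ has between $2$ and $b$ elements.
Put
\[ \Tc(I) = \coprod_{\tau} \ \prod_{v \in \tau} \Conf(\inp(v)), \]
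where $\tau$ ranges over the isomorphism classes of these trees, and let $\Tc(I)$ be a point if $|I| \leq 1$.
To delete a leaf, we forget the corresponding point of the configuration at its parent, and erase the parent if only one input remains.
The space $\Tc(I)$ is again $\Sigma_I$-equivalent to a finite free complex of dimension $(|I|-1)m$.
Define
\[ F(X) = \Big( \coprod_j \Tc(j) \times_{\Sigma_j} X^j \Big) \Big/ \sim , \]
where leaves labelled by the base point may be deleted.
Grafting trees onto a new root defines a retraction $C^n_b(F(X)) \to F(X)$.

For uniformity, we write $E(X) = C^n(X)$.
If $X$ is connected, then $E(X)$ is an $n$-fold loop space, so there is a pointed map $C^n(E(X)) \to E(X)$ which is a homotopy retraction.
By homotopy extension, we may assume that it sends every one-point configuration to its label.
Evaluating trees with this map, from the leaves to the root, gives a map
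\[ \pi : F(X) \longrightarrow E(X) \]
under $X$.
Our example is the $2$-localization of $F(Y)$, where
\[ Y = \Sb^k \wedge (BC_2)_+ . \]

\subsection{The Lie representation}\label{ss:Lie}

Let $\Lie(I)$ be the top homology group $H_{(|I|-1)m}(\Conf(I))$, as a representation of $\Sigma_I$.
By Cohen's computation~\cite{Cohen}, the homology of $\Conf(I)$ lies in degrees divisible by $m$, and the forgetful maps induce isomorphisms
\begin{equation}\label{eq:blocks}
  H_{(|I|-c)m}(\Conf(I)) \simeq \bigoplus_{\{B_1, \dots, B_c\}} \Lie(B_1) \otimes \cdots \otimes \Lie(B_c),
\end{equation}
where the sum is over the partitions of $I$ into $c$ blocks.
Moreover, $\Lie(I)$ is the multilinear part of the free Lie algebra on $I$.
Let $\Pi_I$ be the order complex of the poset of partitions of $I$, with its least and greatest elements removed.
It is a wedge of spheres of dimension $|I|-3$, and its reduced cohomology is isomorphic to $\Lie(I)$ as a representation; see \cite{Barcelo} and \cite[Section~4]{AB}.

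Let $V$ be an elementary abelian $2$-group.
For a bounded complex $M$ of $V$-modules, let $\mathcal{G}_V(M)$ be obtained from $\Ext^*_{\Fb V}(M,\Fb)$ by inverting all non-zero homogeneous elements of $H^*(BV)$.
This is a cohomological functor.
We call a module $M$ \textbf{full} if $\mathcal{G}_V(M) \neq 0$, that is, if its support variety is as large as possible.
We use the following standard properties of support varieties~\cite[Chapter~5]{Benson}.
\begin{enumerate}[label=(\alph*)]
\item A module induced from a proper subgroup is not full. In particular, if $V$ is non-trivial, then $\mathcal{G}_V$ vanishes on perfect complexes.
\item The dual of a full module is full, and so is its restriction to any subgroup.
\item If $M \otimes M'$ is full, then so is $M$.
\end{enumerate}

We also use the localization theorem~\cite[Section~4]{Quillen}.
For a finite $V$-complex $Z$ and a subgroup $K$, it says that $H^*_V(Z) \to H^*_V(Z^K)$ becomes an isomorphism after inverting the classes in $H^1(BV)$ which are non-zero on $K$.

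\begin{lem}\label{lem:fixed}
  Let $K$ be an elementary abelian $2$-group of rank $a \geq 1$ acting freely on $I$ with $t \geq 2$ orbits.
  Then $\Pi_I^K$ is a wedge of spheres of dimension $t + a - 3$.
\end{lem}

\begin{proof}
  The fixed complex is the proper part of the lattice of $K$-invariant partitions.
  The complements of the partition into orbits are the invariant partitions $y$ whose blocks meet each orbit exactly once.
  They all have $|K|$ blocks, so they form an antichain.
  By the complementation formula~\cite{BW}, $\Pi_I^K$ is the wedge, over such $y$, of the suspensions of the joins of the open intervals below and above $y$.
  The interval below $y$ is the partition complex on $t$ letters.
  The interval above $y$ is the Tits building of $K$, which is a wedge of spheres of dimension $a-2$.
\end{proof}

In the next proposition, $V$ acts on $\Lie(V)$ through its action on itself by translation.

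\begin{prop}\label{prop:Lie}
  Let $V$ be an elementary abelian group of order $N$.
  \begin{enumerate}
  \item The $V$-module $\Lie(V)$ is full.
  \item For every subgroup $L \subseteq V$ of rank two, the restriction of $\Lie(V)$ to $L$ has no trivial direct summand.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $\Pi = \Pi_V$.
  For a subgroup $L$, we have
  \begin{equation}\label{eq:borel}
    \widetilde{H}^{*}_L(\Pi) \simeq \Ext^{*-(N-3)}_{\Fb L}(\Lie(V)^\vee, \Fb).
  \end{equation}
  The $V$-invariant partitions are the partitions into cosets of a subgroup.
  So $\Pi^V$ is the Tits building of $V$, which has non-zero reduced cohomology.
  The localization theorem gives (1).

  For (2), put $t = N/4$, $R = H^*(BL)$ and $H = \widetilde{H}^*_L(\Pi)$.
  By \cref{lem:fixed}, $Z = \widetilde{H}^*(\Pi^L)$ is concentrated in degree $t-1$.
  Restriction gives a map $\rho : H \to R \otimes Z$ with torsion kernel.
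  Let $x_1, x_2, x_3$ be the non-zero classes in $R^1$, let $e = x_1 x_2 x_3$, and put
  \[ H' = e^{t-1} R \otimes Z . \]
  We claim that $\rho(H)$ and $H'$ agree after localizing at any prime of height one.

  Let $K$ be the kernel of $x_1$.
  By \cref{lem:fixed}, the reduced cohomology of $\Pi^K$ is concentrated in degree $2t-2$.
  Every module over the group $L/K$ of order two is a sum of trivial and free modules, so $\widetilde{H}^*_{L/K}(\Pi^K)$ is generated over $\Fb[x_1]$ in degree $2t-2$.
  Its image in $\Fb[x_1] \otimes Z$ is everything after inverting $x_1$, and hence is exactly $x_1^{t-1} \Fb[x_1] \otimes Z$.
  Since $K$ is a direct factor of $L$ and acts trivially on $\Pi^K$, the image of $\widetilde{H}^*_L(\Pi^K)$ in $R \otimes Z$ is $x_1^{t-1} R \otimes Z$.
  By the localization theorem, $\rho(H)$ and $H'$ therefore agree after inverting $x_2$ and $x_3$.
  The same holds for the other two subgroups of order two.
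  A prime of height one contains at most one $x_i$, so the claim follows.

  By \eqref{eq:borel}, a trivial summand of $\Lie(V)$ would give a surjective $R$-linear map $\lambda : H \to R$ which lowers degrees by $N-3$.
  It kills torsion, so it is defined on $\rho(H)$.
  Since $R$ is the intersection of its localizations at the primes of height one, the extension of $\lambda$ to the field of fractions maps $H'$ into $R$.
  But $H'$ is generated in degree $3(t-1) + (t-1) = N-4$.
  So $\lambda$ vanishes on $H'$, and hence is zero, a contradiction.
\end{proof}

\subsection{Making self-maps equivariant}\label{ss:lannes}

For a finite-dimensional $\Fb$-vector space $U$, let $Y_U = \Sb^k \wedge U_+$, a wedge of spheres indexed by the elements of $U$.
Each $u \in U$ defines a map $BU^\vee \to BC_2$, so we have a map $BU^\vee \times Y_U \to Y$.
Let $X$ be either of the functors $E$ and $F$.
Acting on labels gives a map $BU^\vee \times X(Y_U) \to X(Y)$, naturally in $U$.
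We write $\widehat{X}$ for the $2$-completion of $X(Y)$.

\begin{lem}\label{lem:lannes}
  The map $X(Y_U) \to \Map(BU^\vee, \widehat{X})$ is a mod $2$ homology equivalence.
\end{lem}

\begin{proof}
  Both $X(Y)$ and $X(Y_U)$ are simply connected and of finite type.
  Let $T$ be Lannes' functor for the group $U^\vee$.
  By \cite[Section~3.3]{Lannes}, it suffices to show that the induced map $T H^*(X(Y)) \to H^*(X(Y_U))$ is an isomorphism.

  The functor $T$ is exact and commutes with suspensions, tensor products and direct sums, and $T H^*(BC_2) = H^*(U)$.
  So the analogous map is an isomorphism for each smash power $Y^{\wedge j}$.
  Filter $X(Y)$ by the number of labels, with stages $X_j(Y)$ and quotients $X_{[j]}(Y)$.
  The space $X_{[j]}(Y)$ has a finite filtration whose quotients are suspensions of $Y^{\wedge j}$.
  So the map is an isomorphism for each $X_{[j]}(Y)$, and then for each $X_j(Y)$.

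  The filtration splits stably~\cite{CMT}.
  Hence $H^*(X(Y)) \to H^*(X_j(Y))$ is surjective, and its kernel is $\bigoplus_{i > j} \widetilde{H}^*(X_{[i]}(Y))$ as an unstable module.
  Applying $T$ to this kernel gives $\bigoplus_{i > j} \widetilde{H}^*(X_{[i]}(Y_U))$, which vanishes below degree $(j+1)k$.
  The result follows by letting $j$ increase.
\end{proof}

Thus a map between two of the spaces $\widehat{E}$ and $\widehat{F}$ induces maps between the coalgebras $H_*(E(Y_U))$ and $H_*(F(Y_U))$, naturally in $U$.
For each $U$, these come from maps of chain complexes in the derived category of $\mathrm{GL}(U)$-modules.

The reduced homology of $X_{[j]}(Y_U)$ lies in degrees from $jk$ to $jk + (j-1)m$.
By our choice of $k$, each of these ranges with $j \leq N$ is separated from the next.
So for $j \leq N$, truncating the chain complex of $X(Y_U)$ to the $j$-th range gives the reduced chain complex of $X_{[j]}(Y_U)$.
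The latter space is a wedge, indexed by the multisets of $j$ elements of $U$, which we call \textbf{labels}.
For $X = E$, the summand labelled by a set $I$ of distinct elements is
\[ \Conf(I)_+ \wedge (\Sb^k)^{\wedge I} . \]
Its reduced chains form a perfect complex of $\Sigma_I$-modules, whose homology is a shift of $H_*(\Conf(I))$.
The coproduct of $H_*(E(Y_U))$ distributes the labels between the two factors, and its components on these summands are induced by the forgetful maps~\cite{Cohen}.

Now let $\phi : \widehat{E} \to \widehat{E}$ be a map whose restriction to $Y$ is homotopic to the inclusion.
For a set $I$ with $1 \leq |I| \leq N$, take $U$ to have basis $I$.
Including the summand labelled by $I$, applying $\phi$ and projecting back gives an endomorphism $\phi_I$ of the above perfect complex.
Let $\psi_I$ be the induced endomorphism of its top homology $\Lie(I)$.
These maps are natural in bijections, and $\psi_I$ is the identity when $|I| = 1$.

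\begin{lem}\label{lem:blocks}
  In the decomposition \eqref{eq:blocks}, the map induced by $\phi_I$ is the direct sum of the maps $\psi_{B_1} \otimes \cdots \otimes \psi_{B_c}$.
\end{lem}

\begin{proof}
  The projection to the summand for $B_1, \dots, B_c$ is the component of the iterated coproduct with labels $(B_1, \dots, B_c)$, and $\phi$ commutes with the coproduct.
  The iterated coproduct of a class labelled by $I$ has components labelled by the decompositions $(J_1, \dots, J_c)$ of $I$.
  By naturality in $U$, the map $\phi$ sends a class labelled by $J_i$ to classes whose labels lie in the span of $J_i$.
  So such a component contributes only if $B_i \subseteq J_i$ for all $i$, that is, only if $J_i = B_i$ for all $i$.
  In that case, its contribution is given by $\psi_{B_1} \otimes \cdots \otimes \psi_{B_c}$.
\end{proof}

The map $\psi_I$ need not be invertible, but it is invertible in the following weaker sense.

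\begin{prop}\label{prop:generic}
  For every elementary abelian $2$-group $V$ of order at most $N$, the map $\mathcal{G}_V(\psi_V)$ is an isomorphism.
\end{prop}

\begin{proof}
  We induct on the order of $V$, the case of the trivial group being clear.
  If $V$ is non-trivial, then $\mathcal{G}_V$ vanishes on the perfect complex on which $\phi_V$ acts.
  By the five lemma, it suffices to show that $\mathcal{G}_V$ inverts the map induced by $\phi_V$ on each homology group below the top one.

  We use \cref{lem:blocks}.
  The partitions which are not $V$-invariant contribute modules induced from proper subgroups, which can be ignored.
  The others are the partitions into cosets of a proper subgroup $K$.
  Such a partition contributes the tensor-induced module $\Ten_K^V \Lie(K)$, with the endomorphism $\Ten_K^V \psi_K$.

  By Fitting's lemma, $\Lie(K) = M_0 \oplus M_1$ as $K$-modules, where $\psi_K$ is nilpotent on $M_0$ and invertible on $M_1$.
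  The inductive hypothesis implies that $M_0$ is not full.
  The module $\Ten_K^V \Lie(K)$ is the direct sum of $\Ten_K^V M_1$, $\Ten_K^V M_0$, and mixed terms which are induced from proper subgroups.
  The endomorphism preserves this decomposition and is invertible on the first summand.
  The second summand restricts to a tensor power of $M_0$ on $K$, so it is not full, by (b) and (c).
  This completes the induction.
\end{proof}

\subsection{No bound on the arity suffices}\label{ss:proof}

Let $V$ be elementary abelian of order $N$, and let $U$ be the vector space with basis $V$.
By a \textbf{spanning tree} we mean a tree $\tau$ as in \cref{ss:free} whose set of leaves is a basis of $U$.
The group $V$ permutes the spanning trees.
We put
\[ M_\tau = \bigotimes_{v \in \tau} \Lie(\inp(v)). \]
By the Künneth theorem, $\bigoplus_\tau M_\tau$ is the part of $H_{Nk + (N-1)m}(F(Y_U))$ whose labels span $U$.

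\begin{lem}\label{lem:tree}
  If a spanning tree $\tau$ is fixed by $V$, then there is a subgroup $L \subseteq V$ of rank two on which $M_\tau$ is a permutation module.
\end{lem}

\begin{proof}
  The leaves of $\tau$ form a basis of $U$ which is permuted by $V$.
  The regular module $U$ is indecomposable, so $V$ acts freely and transitively on the leaves.
  Hence all leaves have the same depth $h$, and $h \geq 2$ because $N > b$.
  The group acts transitively on the vertices of each depth $i$, and since it is abelian, they have a common stabilizer $V^i$.
  Every vertex has at least two inputs, so
  \[ V = V^0 \supsetneq V^1 \supsetneq \cdots \supsetneq V^h = 1 . \]
  Choose a non-trivial element $g \in V^{h-1}$ and an element $g' \notin V^1$, and let $L = \langle g, g' \rangle$.

  The group $L$ acts on the factor of $M_\tau$ at the root through $L/\langle g \rangle$.
  Every other vertex has stabilizer $\langle g \rangle$ in $L$, so the remaining factors group into modules which are tensor-induced from $\langle g \rangle$.
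  Every module over a group of order two is a permutation module.
  Inflation, tensor induction and tensor products preserve permutation modules, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:finite-n}
  Let $2 \leq n < \infty$ and $b \geq 2$.
  There is a simply connected $2$-local space $A$ such that $A \to C^n_b(A)$ has a homotopy retraction, but $A$ is not a homotopy retract of any $n$-fold loop space.
\end{thm}

\begin{proof}
  Let $A = F(Y)_{(2)}$.
  The map $C^n_b(F(Y)) \to C^n_b(A)$ is a $\Zb_{(2)}$-homology equivalence, so the retraction given by grafting extends to a homotopy retraction $C^n_b(A) \to A$.

  Suppose that $A$ is a homotopy retract of an $n$-fold loop space.
  Then $Y \to A$ extends over $\Omega^n \Sigma^n Y \simeq E(Y)$.
  Completing gives a map $\sigma : \widehat{E} \to \widehat{F}$ under $Y$, and we apply the results of \cref{ss:lannes} to $\phi = \widehat{\pi} \circ \sigma$.

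  The endomorphism $\psi_V$ factors through $H_{Nk + (N-1)m}(F(Y_U))$.
  A class in this group whose labels do not span $U$ comes from a proper subspace of $U$.
  By naturality, so does its image under $\widehat{\pi}$, which therefore has no component labelled by the basis $V$.
  It follows that $\psi_V$ factors as a composite of $V$-maps
  \[ \Lie(V) \longrightarrow \bigoplus_\tau M_\tau \longrightarrow \Lie(V). \]

  Let $M_1$ be the summand of $\Lie(V)$, given by Fitting's lemma, on which $\psi_V$ is invertible.
  It is full, by \cref{prop:generic} and \cref{prop:Lie}(1).
  Choose a full indecomposable summand $\Theta$ of $M_1$.
  The factorization shows that $M_1$ is a summand of $\bigoplus_\tau M_\tau$.
  The trees which are not fixed by $V$ contribute modules induced from proper subgroups.
  So by the Krull--Schmidt theorem, $\Theta$ is a summand of $M_\tau$ for some fixed tree $\tau$.

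  Restrict to the subgroup $L$ given by \cref{lem:tree}.
  Then $\Theta$ is a full summand of a permutation module.
  The transitive permutation modules of a $2$-group are indecomposable, and only the trivial one is full.
  So $\Theta$, and hence $\Lie(V)$, has a trivial summand as an $L$-module.
  This contradicts \cref{prop:Lie}(2).
\end{proof}

\begin{rmk}
  Taking $n = b = 2$ gives a $2$-local homotopy commutative H-space which is not a retract of a double loop space.
  On the other hand, a product which is invariant over all of $BC_2 = \Rb P^\infty$ makes a connected $2$-local space a retract of an infinite loop space.
  We do not know whether invariance over $\Rb P^r$, for some finite $r$, is enough to make it a retract of a double loop space.
  We also do not know whether \cref{thm:finite-n} holds at odd primes, since \cref{lem:tree} uses a special property of the group of order two.
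\end{rmk}

\end{document}
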